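\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Pointed rank one Hopf algebras]{Classification of pointed rank one Hopf algebras without generation in degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify finite-dimensional pointed Hopf algebras of rank one over an algebraically closed field of any prime characteristic $p$, with no assumption on their generators. There are two types. If the skew point has order divisible by $p$, or if the braiding is non-trivial, we give an explicit list and solve the isomorphism problem. The remaining Hopf algebras are parametrized by infinitesimal group schemes with one-dimensional Lie algebra, together with group actions and a cohomology class.
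\end{abstract}

\section{Introduction}

A pointed Hopf algebra $H$ has rank one if the term $H_1$ of its coradical filtration is free of rank two over $H_0$. The finite-dimensional ones which are generated by $H_1$ were classified by Krop and Radford \cite{KR} in characteristic zero and by Scherotzke \cite{Sch} in characteristic $p$; see also \cite{WYC}. In characteristic zero, Wang, Zhang and Zhuang \cite{WZZ} removed the assumption on generators; see also \cite{HYZ}. In characteristic $p$ this assumption excludes all higher divided powers, and much less is known without it. Liu and Ye \cite{LY} found the underlying coalgebras and the graded Hopf algebras. Non-graded ones have been studied in small dimensions, by Nguyen and Wang \cite{NW} in dimension $p^3$ and by Xiong \cite{X}, who classifies the non-connected ones of dimension $16$ in characteristic $2$.

In this paper we remove the assumption for every prime, every finite group and every dimension. Let $G$ be the group of group-like elements, let $a\in G$ be the skew point, of order $m$, and let the braiding be given by a root of unity $q$ of order $N$. Then $\dim H=|G|Np^r$, and \cite{Sch} treats the cases $r=0$ and $N=r=1$. The Hopf algebra $H$ is recovered from the action of $G$ on a Hopf subalgebra $B$ with group $\langle a\rangle$ (Proposition \ref{reduction}). We find two types of $B$.

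The \emph{geometric type} occurs if $q=1$ and $p\nmid m$. Here $B$ is parametrized by an infinitesimal group scheme $\Gamma$ with one-dimensional Lie algebra, an action of $\mu_m$ on $\Gamma$, and a class in $H^2(\Gamma,\Gm)$ taken modulo invariant classes (Theorem \ref{geometric}). We do not list the group schemes $\Gamma$. That is a separate problem, raised in \cite{F}; the commutative ones, and a non-commutative example, are given in \cite{Go}.

All other Hopf algebras are of \emph{numerical type}, and for these our list is explicit (Theorem \ref{main}). Let $r\ge1$ and write $m/N=\ell=p^s\ell'$ with $p\nmid\ell'$. Two scalars $\beta,\gamma$ describe the relations in degrees $N$ and $N+1$. Up to rescaling, $(\beta,\gamma)$ is $(0,0)$, $(0,1)$ or $(1,-1)$, with further values only if $\ell=2$. A non-zero $\gamma$ is possible exactly when $r\le s$ or $\ell'=1$, and then $q,m,r,\beta,\gamma$ determine $B$. If $\gamma=0$ and $s\geq1$, there is one more free scalar $\lambda_d$ for each $d$ with
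\[1\le d\le r-s,\qquad \ell'\mid p^d+1,\]
and there are no other parameters.

Conversely, we construct a Hopf algebra for every tuple in the list and decide which tuples give isomorphic ones. We also describe the automorphism groups, and specialize the result to a semi-simple coradical.

The passage from $H$ to $B$ follows Montgomery \cite{M}. We compare Hopf structures by twisting as in \cite{Doi}, and the group which measures their difference is modelled on Kac's theory of abelian extensions \cite{Kac}. The characteristic zero Ore extensions from which our construction starts are of the kind found in \cite{HYZ,WZZ}.

\section{Preliminaries}

Throughout, $k$ is algebraically closed of characteristic $p>0$, and $H$ is a finite-dimensional pointed Hopf algebra of rank one with group $G$. We write $P_{g,h}=\{z\mid\Delta(z)=z\otimes g+h\otimes z\}$.

\begin{lemma}[{\cite[Section 2]{Sch}}]\label{basic}
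\begin{enumerate}
\item There is a unique $a\in G$, the skew point, with $P_{a,1}\not\subset H_0$, and it is central in $G$. If $x\in P_{a,1}\setminus H_0$, then $P_{a,1}=kx+k(1-a)$ and $axa^{-1}\in qx+k(1-a)$ for a root of unity $q$. For $g\ne a$ we have $P_{g,1}=k(1-g)$.
\item Let $N$ be the order of $q$ and $n>1$. Then $\binom ni_{q^{-1}}=0$ for all $0<i<n$ if and only if $n=Np^j$ for some $j\geq0$.
\end{enumerate}
\end{lemma}

If $N>1$ we choose $x$ with $axa^{-1}=qx$. Let $m$ be the order of $a$, and put
\[\rho=q^{-1},\qquad b=a^N,\qquad \tau=b^{-1},\qquad \ell=m/N=p^s\ell',\quad p\nmid\ell'.\]
A \emph{path sequence} is a sequence $x_0=1,\ x_1\notin H_0,\ x_2,\dots$ with
\begin{equation}\label{path}
\Delta(x_n)=\sum_{i=0}^n x_i\otimes a^ix_{n-i}.
\end{equation}

\begin{lemma}\label{basis}
We have $\dim H=|G|L$ with $L=Np^r$. Every path sequence extends to one with $L$ terms, and the $gx_i$ with $g\in G$, $i\le n$ form a basis of $H_n$. Modulo terms of lower degree, $x_ix_j\equiv\binom{i+j}{i}_\rho x_{i+j}$ and $ax_ia^{-1}\equiv q^ix_i$.
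\end{lemma}
\begin{proof}
Write $\gr H=R\#kG$. As $R$ is coradically graded and $\dim R(1)=1$, the algebra $R^*$ is $k[t]/(t^L)$ for some $L$. The basis $(\bar x_n)$ dual to $(t^n)$ satisfies \eqref{path} in $\gr H$, and $a$ acts on $\bar x_n$ by $q^n$. Comparing the components of bidegree $(1,i+j-1)$ of coproducts gives the product formula by induction. For $i+j=L$ the same comparison shows that the binomial coefficients vanish, so $L=Np^r$.

Let $x_0,\dots,x_{d-1}$ be a path sequence with $2\le d<L$. After rescaling $t$ its symbols are the $\bar x_i$. So $H_{d-1}^*$ is the path algebra of a union of oriented cycles modulo the paths of length $d$. The second cobar cohomology of $H_{d-1}$ for the pair $(a^d,1)$ is an $\operatorname{Ext}^2$ between simple modules of this Nakayama algebra \cite{SV}, and has dimension at most one. It is spanned by $\omega_d=\sum_{0<i<d}x_i\otimes a^ix_{d-i}$, because coboundaries have total degree less than $d$. If $z$ lifts $\bar x_d$, then $\Delta(z)-z\otimes a^d-1\otimes z$ is a cocycle with leading term $\omega_d$. Subtracting an element of $H_{d-1}$ from $z$ gives $x_d$.
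\end{proof}

We take $x_1=x$ and let $B$ be the span of the $a^ix_n$.

\begin{prop}\label{reduction}
The subspace $B$ is a Hopf subalgebra, conjugation gives a homomorphism $\Psi:G\to\Aut(B)$, and
\[H\cong (B\#kG)/(a^{-1}\#a-1).\]
Conversely, let $B$ be of rank one with group generated by its skew point $a$, let $G$ be a finite group containing $\langle a\rangle$ centrally, and let $\Psi(a)$ be conjugation by $a$. Then this quotient is pointed of rank one. Two such quotients are isomorphic if and only if there are isomorphisms $B\to B'$ and $G\to G'$ which send $a$ to $a'$ and intertwine $\Psi$ and $\Psi'$.
\end{prop}
\begin{proof}
The coalgebra $H$ is the direct sum of the $gB$ with $g\in G/\langle a\rangle$, and $B$ is the largest subcoalgebra whose group-likes lie in $\langle a\rangle$. So $B$ is a Hopf subalgebra, stable under $G$ and preserved by isomorphisms. For any triple $(B,G,\Psi)$, the element $a^{-1}\#a$ is a central group-like of order $m$, and the quotient is a direct sum of $|G|/m$ copies of the coalgebra $B$. Multiplication maps this quotient onto $H$, and the dimensions agree.
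\end{proof}

It remains to classify $B$. Put $K=B_{N-1}$. If $N=1$, then $K=k\langle a\rangle$. If $N>1$, then $K$ is generated by $a$ and $x$, and $x^N\in P_{b,1}$ gives
\[x^N=\beta(1-b),\qquad\beta\in k.\]
We put $\beta=0$ if $N=1$ or $\ell=1$. For $r=0$ we have $B=K$, which is the first type of \cite{Sch}. \emph{From now on $r\ge1$.}

\begin{defi}
We say that $B$ is of \emph{geometric type} if $N=1$ and $p\nmid m$, and of \emph{numerical type} otherwise.
\end{defi}

In the numerical type, $a^{Np^j}\ne a$ whenever $Np^j>1$.

Let $A=B^*$ and define $t\in A$ by $t(a^ix_n)=\delta_{n,1}$. Put $u=t^N$ and $O=k[u]\cong k[u]/(u^{p^r})$. We identify the convolution algebra $\operatorname{Hom}(B^{\otimes n},B)$ with $A^{\otimes n}\otimes B$ and write $\iota\in A\otimes B$ for the identity map. The multiplication of $B$ is then $M=\iota_1\iota_2$, and \eqref{path} gives
\begin{equation}\label{weight}
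\iota u\iota^{-1}=\tau u .
\end{equation}
For $f\in1+uO$ the map $\kappa_f=f\iota f^{-1}=f(u)f(\tau u)^{-1}\iota$ is a coalgebra automorphism of $B$. It commutes with left multiplication by $a$, and it is the identity modulo $I=(b-1)B$.

\begin{lemma}\label{inner}
Let $\phi$ be a coalgebra automorphism of $B$ with $\phi(1)=1$ and $\phi(az)=a\phi(z)$. Suppose that $\phi\equiv\id$ modulo $I$ on $B_{n-1}$. Then $\phi$ agrees with some $\kappa_f$ on $B_{n-1}$. If $N\mid n$ and $a^n\neq a$, then $\phi\equiv\id$ modulo $I$ on $B_n$.
\end{lemma}
\begin{proof}
If $\phi=\id$ on $B_{i-1}$ and $i<n$, then $\phi(x_i)-x_i\in P_{a^i,1}\cap I$. This space is $k(1-a^i)$ if $N\mid i$ and zero otherwise. For $f=1+\nu t^i$ the map $\kappa_f$ fixes $B_{i-1}$ and sends $x_i$ to $x_i+\nu(a^i-1)$. So the first claim follows by induction. For the second, $\phi(x_n)-\kappa_f(x_n)\in P_{a^n,1}=k(1-a^n)\subset I$.
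\end{proof}

\begin{prop}\label{normal}
The subspace $I$ is a Hopf ideal, and conjugation by $b$ is of the form $\kappa_f$. If $p\nmid\ell$, then $b$ is central.
\end{prop}
\begin{proof}
The map $\phi(z)=b^{-1}zb$ is the identity on $\gr B$. It is therefore unipotent, and trivial if $p\nmid\ell$. Let $p\mid\ell$ and suppose that $n$ is minimal with $\phi(x_n)\not\equiv x_n$ modulo $I$. By Lemmas \ref{basic}(1) and \ref{inner}, $n$ is neither $1$ nor of the form $Np^j$. Thus $x_n\in kx_ix_{n-i}+B_{n-1}$ for some $0<i<n$. From $\phi(x_i)\equiv x_i$ we get $x_i(b-1)\in I$, so $x_iI\subset I$. Hence $\phi(x_ix_{n-i})\equiv x_ix_{n-i}$, a contradiction. So $\phi\equiv\id$ on $B$. This shows $B(b-1)\subset I$, and Lemma \ref{inner} applies.
\end{proof}

Put $\bar B=B/I$ and $\bar A=\bar B^*\subset A$. The algebra $\bar A$ is the path algebra of an $N$-cycle modulo the paths of length $L$, and its centre is $O$. We will use that an infinitesimal group scheme of order $p^r$ with one-dimensional Lie algebra is unipotent or isomorphic to $\mu_{p^r}$ \cite[Proposition 2.9]{F}.

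\begin{prop}\label{quotient}
The algebra $O$ is a Hopf subalgebra of $A$, and $O=(B/K^+B)^*=(B/BK^+)^*$. If $N>1$, then $\bar A$ is generated by a group-like $g$ and an element $\xi\in P_{1,g}$ with $g(a)=q$, $g(x)=\xi(a)=0$, $\xi(x)=1$, subject to
\[g\xi=\rho\,\xi g,\qquad \xi^L=0,\qquad g^N=1+\delta\xi^N\]
for some $\delta\in k$. In this case $\Gamma=\operatorname{Spec}O$ is $\alpha_{p^r}$ if $\delta=0$, and $\mu_{p^r}$ otherwise.
\end{prop}
\begin{proof}
If $N=1$, then $O=\bar A$. Let $N>1$, and let $\bar B^{(i)}$ be the $q^i$-eigenspace of conjugation by $a$. In $\bar B$ we have $x^N=0$. By Lemma \ref{basis}, left and right multiplication by $x^i$ are bijections $\bar B^{(0)}\to\bar B^{(i)}$ for $0\le i<N$. For $z\in\bar B^{(0)}$ write $zx=xz'$ with $z'\in\bar B^{(0)}$, and put $g(z)=\epsilon(z')$ and $\xi(xz)=\epsilon(z)$. Let $g$ and $\xi$ vanish on the other eigenspaces. Then $g$ is a character and $\Delta(\xi)=\xi\otimes1+g\otimes\xi$.

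An element of $P_{1,g}$ which vanishes on $\bar B^{(0)}$ is determined by its value at $x$. Applying this to $g\xi g^{-1}$ gives $g\xi=\rho\xi g$. The character $g$ separates the $a^i$, and $\xi(a^ix)=q^i\ne0$, so $g$ and $\xi$ generate $\bar A$. Hence $g^N$ and $\xi^N$ are central, and $\xi^N$ generates $O$. Since $\Delta(\xi^N)=\xi^N\otimes1+g^N\otimes\xi^N$, the algebra $O$ is a Hopf subalgebra.

If $g^N=1$, then $\Gamma=\alpha_{p^r}$. Otherwise $\Gamma$ has a non-trivial character and is $\mu_{p^r}$. Then $O$ is cocommutative, which forces $g^N-1\in k\xi^N$. The relations are defining by dimension.

In all cases $O^+$ vanishes on $K$. So $O$ vanishes on $K^+B$ and on $BK^+$, and both have codimension $p^r$.
\end{proof}

Write $u,v$ for $u\otimes1,1\otimes u$ and $\Delta(u)=F(u,v)$. A \emph{homogeneous coordinate} is a generator of $O^+$ lying in $u\,k[u^\ell]$. Each of them satisfies \eqref{weight} and may be used in place of $u$. By Proposition \ref{normal} we have $\iota\tau\iota^{-1}=\vartheta(\tau,u)$ for some $\vartheta\in O\otimes k\langle b\rangle$ with $\vartheta(\tau,0)=\tau$. Applying $\Delta\otimes\id$ to \eqref{weight} gives
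\begin{equation}\label{matched}
\tau F(u,v)=F\bigl(\tau u,\vartheta(\tau,u)v\bigr).
\end{equation}
Differentiating in $v$ at $0$, we obtain
\begin{equation}\label{theta}
\vartheta(\tau,u)=\tau\,h(u)/h(\tau u),\qquad h(u)=\partial_2F(u,0).
\end{equation}

Let $C^n=1+(O^+)^{\otimes n}$ be the group of normalized $n$-cochains of $\Gamma$ with values in $\Gm$, with differential $\partial$. The elements which commute with $\iota_1\cdots\iota_n$ form a subcomplex $Z^\bullet$. Put $w_1=u_1$ and $w_i=F(w_{i-1},u_i)$. Conjugation by $\iota_1\cdots\iota_n$ sends $w_i$ to $\tau w_i$. So \emph{$Z^n$ consists of the cochains in which every monomial in $w_1,\dots,w_n$ has degree divisible by $\ell$}. We set
\[\cE=H^2(C^\bullet/Z^\bullet).\]
If $p\nmid\ell$, then $\vartheta=\tau$, and $\mu_\ell$ acts on $\Gamma$ by \eqref{matched}. As each $C^n$ is a $p$-group, the invariant part $Z^\bullet$ is then a direct summand, and
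\begin{equation}\label{tame}
\cE=H^2(\Gamma,\Gm)/H^2(\Gamma,\Gm)^{\mu_\ell}\qquad(p\nmid\ell).
\end{equation}

For $\sigma\in C^2$ put $M^\sigma=\sigma M\sigma^{-1}$. This is a coalgebra map. It agrees with $M$ if one argument lies in $K$, and it agrees with $M$ modulo $I$, since $O$ is central in $\bar A$. The two triple products defined by $M^\sigma$ differ by conjugation with $\partial\sigma$. So $M^\sigma$ is associative if and only if $\partial\sigma\in Z^3$. In that case we get a pointed bialgebra with group $\langle a\rangle$, hence a Hopf algebra $B^\sigma$, which we call a \emph{twist} of $B$.

\begin{prop}\label{twist}
\begin{enumerate}
\item Let $M'$ be a second Hopf multiplication on the coalgebra $B$ which agrees with $M$ modulo $I$, and agrees with $M$ if one argument lies in $K$. Then $M'=M^\sigma$ for some $\sigma$.
\item The isomorphisms $B^\sigma\to B^{\sigma'}$ which induce the identity of $\bar B$ are the $\kappa_f$ with $\sigma/\sigma'\in(\partial f)Z^2$. One exists if and only if $\sigma$ and $\sigma'$ have the same class in $\cE$.
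\item If $N=1$, then $m$, $r$ and the law $F$ in a homogeneous coordinate determine $B$ up to a twist.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Put $\Sigma=M'M^{-1}$. As $M$ and $M'$ are coalgebra maps which agree modulo $I$, the values of $\Sigma$ are $\bar B$-coinvariant, so they lie in $k\langle b\rangle$. Since $b$ is central in $K$, we have $\Sigma(wz,z'w')=\epsilon(ww')\Sigma(z,z')$ for $w,w'\in K$. By Proposition \ref{quotient}, $\Sigma\in1+O^+\otimes O^+\otimes k\langle b\rangle$. The same holds for
\[\Sigma_\sigma=M^\sigma M^{-1}=\sigma(u,v)/\sigma(\tau u,\vartheta(\tau,u) v),\qquad\sigma\in C^2.\]
Suppose that $\Sigma/\Sigma_\sigma-1$ begins in degree $n$ in $u,v$. Then the coalgebra maps $M'$ and $M^\sigma$ agree in degrees less than $Nn$. For $i+j=n$ their difference at $x_{Ni}\otimes x_{Nj}$ therefore lies in $P_{b^n,1}$. It equals $b^n$ times the coefficient of $u^iv^j$ in $\Sigma/\Sigma_\sigma$. So the term of degree $n$ is $(1-\tau^n)\phi$ with $\phi\in O^+\otimes O^+$, and replacing $\sigma$ by $\sigma(1+\phi)$ removes it. The process ends with $\Sigma=\Sigma_\sigma$.

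(2) Such an isomorphism fixes $a$, so it is some $\kappa_f$ by Lemma \ref{inner}. The maps $\kappa_f\circ M^\sigma$ and $M^{\sigma'}\circ(\kappa_f\otimes\kappa_f)$ are the conjugates of $M$ by $\sigma\Delta(f)$ and by $\sigma'(f\otimes f)$. They agree exactly under the stated condition.

(3) A homogeneous coordinate $t'$ belongs to the path sequence defined by $\sum x'_nt'^n=\sum x_nt^n$. Identify two Hopf algebras with the same $F$ by such path sequences. They have the same $\bar B$, and by \eqref{theta} the same right multiplication by $a$. Now apply (1).
\end{proof}

\section{Pointed rank one Hopf algebras of geometric type}

In this section $N=1$ and $p\nmid m$.

\begin{defi}[geometric type]
Let $S=(\Gamma,m,\sigma)$ be a tuple, where $\Gamma$ is an infinitesimal group scheme with one-dimensional Lie algebra, $\mu_m$ acts on $\Gamma$ so that $\zeta\in\mu_m(k)$ acts on the Lie algebra as multiplication by $\zeta$, and
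\[\sigma\in H^2(\Gamma,\Gm)/H^2(\Gamma,\Gm)^{\mu_m}.\]
Choose a generator $u$ of the augmentation ideal of $k[\Gamma]$ with $u\circ\zeta=\zeta u$, and let $(x_n)$ be the basis of the group algebra $k\Gamma$ dual to $(u^n)$. Let $B_\Gamma$ be the algebra $k\langle a\rangle\otimes k\Gamma$, with $a$ group-like of order $m$ and with the coproduct \eqref{path}. We put $B_S=B_\Gamma^\sigma$.
\end{defi}

The product $x_ix_j$ involves only $x_n$ with $n\equiv i+j$ modulo $m$. Hence $\Delta$ is multiplicative, and $B_\Gamma$ is a pointed Hopf algebra of rank one. It is the smash coproduct for the action of $\mu_m$, so it does not depend on $u$.

\begin{theo}\label{geometric}
The Hopf algebras of geometric type are, up to isomorphism, the $B_S$. We have $B_S\cong B_{S'}$ if and only if $m=m'$ and there is a $\mu_m$-equivariant isomorphism $\Gamma\to\Gamma'$ which takes $\sigma$ to $\sigma'$.
\end{theo}
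\begin{proof}
Given $B$, the group $\mu_m$ acts on $\Gamma=\operatorname{Spec}O$ by \eqref{matched}, and $B_\Gamma$ has the same law $F$ as $B$. So $B\cong B_S$ for some $S$ by Proposition \ref{twist} and \eqref{tame}. An isomorphism $B_S\to B_{S'}$ induces an isomorphism $\Gamma\to\Gamma'$. This is equivariant, because the action is given by conjugation with $\iota$. After using it to identify $B_\Gamma$ with $B_{\Gamma'}$, the claim is Proposition \ref{twist}(2).
\end{proof}

For $m=1$ the class $\sigma$ is trivial, and $H=k\Gamma\#kG$ is the group algebra of a finite group scheme.

\section{Pointed rank one Hopf algebras of numerical type}

In this section $N>1$ or $p\mid m$. We first attach a second scalar $\gamma$ to $B$ and show that $\beta$ and $\gamma$ determine $B$ up to a twist. We then construct the Hopf algebras and compute $\cE$.

If $N=1$, put $y=x$ and $\omega=0$. If $N>1$, put $U=x\otimes a$ and $V=1\otimes x$, so that $VU=\rho UV$, and let
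\[W_i=U^iV^{N-i},\qquad \omega=\sum_{0<i<N}\frac{N\,W_i}{(\rho;\rho)_i(\rho;\rho)_{N-i}},\qquad (\rho;\rho)_i=\prod_{j=1}^i(1-\rho^j).\]
The divided powers of $x$ of degree less than $N$ form a path sequence. We extend it and put $y=N(1-\rho)^{-N}x_N$. In both cases
\begin{equation}\label{y}
\Delta(y)=Y+\omega,\qquad Y=y\otimes b+1\otimes y .
\end{equation}
We record that
\begin{equation}\label{W}
[W_i,U+V]=(1-\rho^i)U^iV^{N+1-i}-(1-\rho^{N-i})U^{i+1}V^{N-i}.
\end{equation}

\begin{lemma}\label{gamma}
There is a unique $\gamma\in k$ with
\begin{equation}\label{rel}
[y,a]=\gamma a(1-b)\qquad\text{and, if $N>1$,}\qquad [y,x]=(\gamma+\beta+\beta b)x.
\end{equation}
We have $\beta(\beta+\gamma)(1-b^2)=0$. Twisting does not change $(\beta,\gamma)$, and replacing $x$ by $\zeta x$ multiplies it by $\zeta^N$.
\end{lemma}
\begin{proof}
As $\omega$ commutes with $a\otimes a$, we have $a^{-1}ya-y\in k(1-b)$. This defines $\gamma$ if $\ell>1$. Let $N>1$. Since $(\rho;\rho)_{N-1}=N$, the sum of the identities \eqref{W} telescopes to
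\[[\omega,\Delta(x)]=UV^N-U^NV=\beta\bigl(x\otimes a(1-b)-(1-b)\otimes bx\bigr).\]
Now
\[\Delta([y,x])=[y,x]\otimes ab+1\otimes[y,x]+x\otimes[y,a]+[\omega,\Delta(x)],\]
and $(\gamma+\beta+\beta b)x$ satisfies the same equation. The difference of the two elements lies in $P_{ab,1}$, and the $p'$-part of $a$ acts on it by $q$. So it is zero if $\ell>1$. If $\ell=1$, we get $[y,x]\in kx$, and this defines $\gamma$. Applying $[y,-]$ to $x^N=\beta(1-b)$ gives $N\beta(\beta+\gamma)(1-b^2)=0$. The remaining statements are clear from the definitions.
\end{proof}

\begin{lemma}\label{law}
\begin{enumerate}
\item If $\gamma\ne0$, then $r\le s$ or $\ell'=1$.
\item If $p\mid\ell$, there is a homogeneous coordinate in which
\[F=u+v+cuv,\qquad \vartheta=\tau(1+cu)/(1+c\tau u).\]
Here $c\ne0$ if and only if $\gamma\ne0$, and $c=\gamma$ if $N=1$.
\item If $\Gamma$ is unipotent, there is a homogeneous coordinate with $F=u+v$, and $\vartheta=\tau$. If $p\mid\ell$, it is unique up to a scalar.
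\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\ell>1$ and $c=h'(0)$. Evaluating $\iota\tau=\vartheta\iota$ at $x_N$ gives $[x_N,\tau]=c(1-\tau)$, whereas $[y,\tau]=N\gamma(1-\tau)$. So $c$ is a non-zero multiple of $\gamma$, equal to $\gamma$ if $N=1$. From $\vartheta^\ell=1$ we get $h(u)^\ell=h(\tau u)^\ell$. If $s<r$, the coefficient of $u^{p^s}$ gives $c^{p^s}(\tau^{p^s}-1)=0$.

(2) As $\Gamma$ is unipotent or commutative, it acts trivially on its Lie algebra. So $h(u)=\partial_1F(0,u)$ as well, and differentiating the associative law gives
\[h(F)=h(u)\,\partial_1F=h(v)\,\partial_2F.\]
Differentiating \eqref{matched} in $u$ at $0$ gives $h(v)-cv=h(\tau v)-c\tau v$. Thus $h_0=h-cu$ is a polynomial in $u^\ell$, and $h_0'=0$. In the homogeneous coordinate $u/h_0(u)$ we therefore have $h=1+cu$, which gives $\vartheta$.

Since $p\mid\ell$, we may substitute $\tau=1+\varepsilon$ with $\varepsilon^2=0$ in \eqref{matched}. This yields $F=u\,\partial_1F+v\,\partial_2F/h(u)$, that is,
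\[\frac{F}{1+cF}=\frac{u+v+cuv}{(1+cu)(1+cv)}.\]
The only solution is $F=u+v+cuv$.

(3) If $p\mid\ell$, use (2) and note that no $u^{p^i}$ with $i>0$ has degree $1$ modulo $\ell$. If $p\nmid\ell$, then $N>1$ and $\Gamma=\alpha_{p^r}$. The primitive elements of $O$ form a $\mu_\ell$-stable space, which contains a generator of $O^+$ and hence a homogeneous one.
\end{proof}

\begin{lemma}\label{unique}
The data $q,m,r,\beta,\gamma$ determine $B$ up to a twist. An isomorphism $B^\sigma\to B^{\sigma'}$ which fixes $x$ modulo $B_0$ induces the identity of $\bar B$.
\end{lemma}
\begin{proof}
The second statement follows by induction on the degree from Lemma \ref{inner}, because $a$, $x$ and the $x_{Np^j}$ generate $\bar B$. For $N=1$, the first follows from Lemma \ref{law}(2) and Proposition \ref{twist}(3).

Let $N>1$ and let $B'$ have the same data as $B$. In Proposition \ref{quotient} we have $g(y)=\gamma+2\beta$ and $g^N(y)=Ng(y)$, while $\xi^N(y)\ne0$ depends only on $q$. So $\delta=\delta'$, and we can identify $K$ with $K'$ and $\bar B$ with $\bar B'$ compatibly. By Proposition \ref{twist}(1) it suffices to find an isomorphism $\Phi:B\to B'$ of coalgebras and of $K$-bimodules over $\bar B$.

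Suppose that $\Phi$ is defined on the sub-bimodule $B_{Nn-1}=\bigoplus_{i<n}Kx_{Ni}$, where $n\geq1$. Extend the path sequence $(\Phi(x_i))$ by an element $x'_{Nn}$. The images of $x_{Nn}$ and $x'_{Nn}$ in $\bar B$ differ by a primitive element, so they are equal. Put $\Phi(zx_{Nn})=zx'_{Nn}$ for $z\in K$. This is a coalgebra map over $\bar B$.

The elements $e_z=\Phi(x_{Nn}z)-x'_{Nn}z$ vanish in $\bar B$. We have $e_a\in P_{ab^n,a}$, so $e_a=\nu a(1-b^n)$. Moreover
\[\Delta(e_x)=e_x\otimes ab^n+1\otimes e_x+x\otimes e_a.\]
Thus $e_x-\nu x\in P_{ab^n,1}$, and $e_x\in kx+k(1-ab^n)$. This space embeds in $\bar B$. So $e_x=0$, and then $e_a=0$. Hence $\Phi$ is also right $K$-linear.
\end{proof}

\begin{defi}\label{admissible}
Let $q$ have order $N$, let $m=N\ell$ with $N>1$ or $p\mid\ell$, and let $r\ge1$. A pair $(\beta,\gamma)\in k^2$ is \emph{admissible} if the following conditions hold.
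\begin{enumerate}
\item If $N=1$ or $\ell=1$, then $\beta=0$.
\item If $\gamma\ne0$, then $r\le s$ or $\ell'=1$.
\item If $\beta(\beta+\gamma)\neq0$, then $\ell=2$, and either $\gamma=0$ or $(p,r)=(2,1)$.
\end{enumerate}
\end{defi}

For the construction we need a fact about cocycles, in which $b_1=b\otimes1$ and $b_2=1\otimes b$. It holds over any base ring, and with coefficients in any module over that ring.

\begin{lemma}\label{cocycle}
Let $e\in\langle b\rangle$ and $\Omega=\sum_{0<i<N}j_i(b_1,b_2)W_i$. Suppose that
\[\Omega\otimes e+(\Delta\otimes\id)\Omega=1\otimes\Omega+(\id\otimes\Delta)\Omega.\]
Then the $j_i$ are constant, and they vanish unless $e=b$.
\end{lemma}
\begin{proof}
Compare the components of degree $(0,i,N-i)$, $(i,0,N-i)$ and $(i,N-i,0)$ in $x$. The first gives $j_i(b_1b_2,b_3)=j_i(b_2,b_3)$, and the second gives $j_i(b_1b_2,b_3)=j_i(b_1,b_2b_3)$. So $j_i$ is constant, and the third gives $j_ie=j_ib$.
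\end{proof}

\begin{lemma}[constructing $B(\beta,\gamma)$]\label{construct}
Every admissible pair belongs to a Hopf algebra $B(\beta,\gamma)$ with the given $q,m,r$. For $\zeta\in k^*$ there is an isomorphism $B(\zeta^N\beta,\zeta^N\gamma)\to B(\beta,\gamma)$ with $x\mapsto\zeta x$ and $y\mapsto\zeta^Ny$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the ring of Witt vectors of $k$ and $Q$ its field of fractions. We lift scalars to $\Lambda$ by Teichm\"uller representatives, and begin with two cases.
\begin{itemize}
\item[(I)] $\beta(\beta+\gamma)=0$. We lift $\gamma$, lift $\beta$ to $0$ or to $-\gamma$, and let $a$ have infinite order.
\item[(II)] $\ell=2$ and $\gamma=0\neq\beta$. We lift $\beta$ and let $a$ have order $2N$.
\end{itemize}
Define $K_\Lambda$ by the relations of $K$, with this order of $a$. The computations of Lemma \ref{gamma} show that \eqref{rel} defines a derivation of $K_\Lambda$, and that \eqref{y} makes the Ore extension $K_Q[y]$ a bialgebra. Put $c=N\gamma$ and
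\[X(u)=\sum_nX_nu^n=\exp(\eta y),\qquad
\eta=\frac{\log(1+cu)}{c}\ \text{ in (I)},\qquad \eta=\frac1{2\beta}\log\frac{1+\beta u}{1-\beta u}\ \text{ in (II)},\]
where the first expression means $u$ if $c=0$. We claim that $\mathcal L=\bigoplus_nK_\Lambda X_n$ is a bialgebra over $\Lambda$.

We have $X(u)X(v)=X(F)$, with $F=u+v+cuv$ in (I) and $F=(u+v)/(1+\beta^2uv)$ in (II). By \eqref{rel}, conjugation by $X(u)$ multiplies $a$ by $\bigl((1+cu)/(1+cbu)\bigr)^{1/N}$. It multiplies $x$ by
\[(1+cu)^{1/N}\ \text{ if }\beta=0,\qquad(1+cbu)^{-1/N}\ \text{ if }\beta=-\gamma,\qquad\frac{1+\beta bu}{1-\beta u}\ \text{ in (II)}.\]
All these series are integral, as $p\nmid N$. So $\mathcal L$ is a subalgebra.

Next,
\[\exp(\eta Y)=\sum_nX_nu^n\otimes b^nX(u).\]
If $c=0$, this holds because $b$ commutes with $y$ and $\eta(bu)=b\eta(u)$. If $c\ne0$, it suffices to specialize the first $y$ to $jc$ for all $j\in\mathbb N$. Since $y+jcb=b^j(y+jc)b^{-j}$, both sides become $(1+cbu)^jX(u)$.

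Write $\Delta(X(u))=J\exp(\eta Y)$. If $N=1$, then $J=1$. Let $N>1$. The elements $1,W_1,\dots,W_{N-1}$ form a basis of a commutative algebra $\mathcal W$ over $Q[b_1^{\pm1},b_2^{\pm1}]$, and $\ad Y$ preserves $\mathcal W$ and the span of each $W_i$. The equation $dJ/d\eta=J\,e^{\eta\ad Y}(\omega)$ therefore gives
\[J=\exp\Bigl(\sum_{n\ge0}\frac{\eta^{n+1}}{(n+1)!}(\ad Y)^n\omega\Bigr)=1+\omega u+\cdots.\]
Multiplication by $W_i$ on $\mathcal W$ has trace zero, so $J$ has norm $1$.

Suppose that $J_n=j_0+\sum_{i>0}j_iW_i$ is the first non-integral coefficient of $J$. Then $n\geq2$. The coefficient of $u^n$ in the norm shows that $Nj_0$, and so $j_0$, is integral. We have
\[\Delta(X_n)=X_n\otimes b^n+1\otimes X_n+J_n+\text{integral terms in }X_0,\dots,X_{n-1}.\]
By coassociativity, $J_n$ modulo $\Lambda$ satisfies the hypothesis of Lemma \ref{cocycle} with $e=b^n$. Hence the $j_i$ are constant modulo $\Lambda$, and $b^n=b$. This is impossible in (I).

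In (II), the series $J$ conjugates $e^{\eta\ad Y}(\Delta(x))$ to $\Delta(XxX^{-1})$. Both are integral with constant term $U+V$, so $[J_n,U+V]$ is integral. By \eqref{W}, its component of degree $(1,0)$ in $x$ is $(1-\rho)\beta j_1U(1-b_2)$. As $\beta$ and all $1-\rho^i$ with $0<i<N$ are units, $j_1$ is integral. The components of degree $(i,N+1-i)$ then show successively that all $j_i$ are integral. This contradiction proves the claim.

In $\mathcal L\otimes k$ we have $F^{p^r}\in(u^{p^r},v^{p^r})$. So the $X_n$ with $n<p^r$ span a sub-bialgebra over $K_\Lambda\otimes k$. In (II) this is $B(\beta,\gamma)$. In (I), condition \ref{admissible}(2) gives $(1+cu)^\ell\equiv(1+cbu)^\ell$ modulo $(u^{p^r},b^\ell-1)$. The left and right ideals generated by $b^\ell-1$ therefore agree, and we let $B(\beta,\gamma)$ be the quotient.

There remains the case $p=\ell=2$, $r=1$. Here \eqref{rel} and \eqref{y} define a bialgebra $K[y]$ over $k$. One checks on $a$ and $x$ that $(\ad y)^2=\gamma\ad y$, so $z=y^2+\gamma y$ is central. From $[y,b]=\gamma(1+b)$ we get
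\[\Delta(z)=z\otimes1+1\otimes z+\Omega,\qquad\Omega=\omega^2+[Y,\omega]+\gamma\omega.\]
As $p=2$ and $N$ is odd, $\Omega$ is a combination of the $W_i$ with $0<i<N$. It vanishes by Lemma \ref{cocycle} with $e=1$. We put $B(\beta,\gamma)=K[y]/(z)$ and $X_1=y$.

In every case, giving $a^jx^iX_n$ the degree $d=i+Nn$ defines a coalgebra filtration with lowest term $k\langle a\rangle$. For $d\geq2$ the coproduct of this element has a non-zero component of bidegree $(1,d-1)$. It comes from $(U+V)^i$ if $i>0$, from $\omega$ if $i=0$ and $N>1$, and from $X_1\otimes bX_{n-1}$ if $N=1$. So $B(\beta,\gamma)$ is a pointed Hopf algebra of rank one, and it has the required data. Teichm\"uller representatives are multiplicative, so $x\mapsto\zeta x$, $X_n\mapsto\zeta^{Nn}X_n$ gives the stated isomorphisms.
\end{proof}

We now compute $\cE$. We use the cohomology ring $H^*(\alpha_{p^r},k)$, see \cite[I.4]{J}. It is generated by the classes of $u^{p^i}$ in $H^1$ and of $\Pi(u^{p^i},v^{p^i})$ in $H^2$, where $0\le i<r$ and $\Pi(u,v)=((u+v)^p-u^p-v^p)/p$. It is free graded-commutative on these classes if $p$ is odd, and polynomial on those in $H^1$ if $p=2$.

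Let $E(u)=\exp\bigl(\sum_iu^{p^i}/p^i\bigr)$ be the Artin--Hasse series. From its definition,
\begin{equation}\label{AH}
E(u)E(v)/E(u+v)=1-\Pi(u,v)+\cdots,
\end{equation}
and only degrees divisible by $p$ occur in this series. Put
\[\cN=\{d\mid1\le d\le r-s,\ \ell'\text{ divides }p^d+1\}\quad\text{if }s\ge1,\qquad\cN=\emptyset\quad\text{if }s=0.\]

\begin{lemma}\label{additive}
Let $\Gamma$ be unipotent, and let $u$ be as in Lemma \ref{law}(3), with $u(y)=1$. Then the cochains
\[\sigma_\lambda=\prod_{d\in\cN}E\bigl(\lambda_d\,u^{p^{s-1}}v^{p^{s-1+d}}\bigr),\qquad\lambda\in k^{\cN},\]
represent each element of $\cE$ exactly once.
\end{lemma}
\begin{proof}
By \eqref{AH}, all degrees in $\partial E(\nu u^{p^i}v^{p^j})$ are divisible by $p(p^i+p^j)$. So $\partial\sigma_\lambda\in Z^3$. Suppose that $\sigma=\sigma_\lambda/\sigma_{\lambda'}$ has trivial class. Coboundaries are symmetric, so $\sigma(u,v)/\sigma(v,u)\in Z^2$. If $\lambda\ne\lambda'$, the lowest term of this series has a degree $p^{s-1}(1+p^d)$, which is not divisible by $\ell$. Hence $\lambda=\lambda'$.

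Now let $\sigma=1+\phi+\cdots$ represent any class, with $\phi$ homogeneous of degree $n$. We remove $\phi$ and proceed by induction. If $\ell\mid n$, we divide by $1+\phi\in Z^2$. Otherwise $\phi$ is an additive cocycle. A coboundary in $\phi$ is removed by $\partial(1+\nu u^n)$. A multiple of $\Pi(u^{p^i},v^{p^i})$ is removed by $\partial E(\nu u^{p^i})$, using \eqref{AH} and that $k$ is perfect. We are left with $\phi=\nu u^{p^i}v^{p^j}$, where $i<j<r$ and $\nu\neq0$.

The series $\Sigma_\sigma=\sigma(u,v)/\sigma(\tau u,\tau v)$ is a $2$-cocycle over $k\langle b\rangle$. So
\[\Sigma_\sigma(u,v)/\Sigma_\sigma(v,u)=1+\nu(1-\tau^n)(u^{p^i}v^{p^j}-u^{p^j}v^{p^i})+\cdots\]
is bimultiplicative. As a function of $v$ it is a character of $\alpha_{p^r}$, that is, an algebra map on $k\alpha_{p^r}$. All $p$-th powers vanish in the augmentation ideal of this algebra. Hence the coefficient of $v^{p^j}$, which is $\nu(1-\tau^n)u^{p^i}+\cdots$, has zero $p$-th power. Since $i+1<r$, this means $\ell\mid pn$. Together with $\ell\nmid n$ it gives $i=s-1$ and $j-i\in\cN$. Dividing by $E(\phi)$ removes $\phi$.
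\end{proof}

In the multiplicative case we need to pass to the dual.

\begin{lemma}\label{dual}
Suppose that $\ell=p^s>1$, that $\gamma\ne0$, and that $N=1$ or $\beta\ne0$. Then $A=B^*$ is pointed of rank one, and its skew point generates its group. It has the same $q$, and it has $\ell_A=p^r$, $r_A=s$ and $\gamma_A\ne0$. If $N>1$, then $\beta_A\ne0$.
\end{lemma}
\begin{proof}
By Lemma \ref{law}, $\Gamma=\mu_{p^r}$. If $N=1$, put $z=\tau-1$ and $g=1+cu$. If $N>1$, put $z=x$ and take $g$ from Proposition \ref{quotient}. In both cases $g$ is group-like of order $Np^r$. The subspace $zB=Bz$ is a nilpotent ideal containing $I$, and $(B/zB)^*=k\langle g\rangle$. So $\rad B=zB$, and $A$ is pointed of rank one with group $\langle g\rangle$.

If $N>1$, the element $\xi g^{-1}$ shows that the skew point is $g^{-1}$, that $q_A=q$ and that $\beta_A\ne0$. If $N=1$, then $\iota z\iota^{-1}=z/(1+c\tau u)$. So the left and right actions on $\rad B/\rad^2B$ differ by the character $g$, and the skew point is $g^{\pm1}$. The values of $\ell_A$ and $r_A$ follow by counting dimensions. Finally $g^N$ is not central in $A$ by \eqref{weight}, so $\gamma_A\ne0$ by Lemma \ref{law}(2).
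\end{proof}

\begin{lemma}\label{multiplicative}
If $\Gamma=\mu_{p^r}$, then $\cE=0$.
\end{lemma}
\begin{proof}
A central extension of $\mu_{p^r}$ by $\Gm$ is commutative, since its commutator is a map $\mu_{p^r}\to\mathbb Z/p^r$. It is then diagonalizable and splits. So $H^2(C^\bullet)=0$. By \eqref{tame} we may assume $p\mid\ell$, so that $F=u+v+cuv$ with $c\neq0$.

Suppose first that $r\le s$. Since $\cE$ embeds in $H^3(Z^\bullet)$, we show that this group vanishes. In the coordinates $w_i$ all face maps but one omit a variable, and that one substitutes $(w_{i+1}-w_1)/(1+cw_1)$ for $w_i$. As $(1+cw_1)^\ell=1$, the complex $Z^\bullet$ does not depend on $c$, and we may compute it with $c=0$. The lowest term of a cocycle in $Z^3$ is then an additive cocycle of $\alpha_{p^r}$ of degree divisible by $\ell$. It can be removed if it is a coboundary.

For odd $p$, the classes in $H^3(\alpha_{p^r},k)$ have degree $p^i+p^j+p^l$ with $i<j<l<r$, or $p^i+p^{j+1}$ with $i,j<r$. None of these is divisible by $p^r$. For $p=2$ there is one class to consider. It occurs if $\ell=2^r\ge4$, has degree $2^r$, and is represented by $z_1z_2z_3^2$, where $z_i=u_i^{2^{r-2}}$ and $z_i^4=0$.

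Suppose that a cocycle begins with $1+\nu z_1z_2z_3^2$, and consider the coefficient of $(z_1z_2z_3z_4)^2$ in the cocycle identity. The terms of degree $2^{r+1}$ of the cocycle contribute nothing, because $u^{2^r}=0$. The remaining contribution is $\nu^2$ times that of $d_0d_2+d_0d_4+d_2d_4+d_1d_3$, where
\begin{gather*}
d_0=z_2z_3z_4^2,\qquad d_1=(z_1+z_2)z_3z_4^2,\qquad d_2=z_1(z_2+z_3)z_4^2,\\
d_3=z_1z_2(z_3^2+z_4^2),\qquad d_4=z_1z_2z_3^2
\end{gather*}
are the five faces. Only $d_2d_4$ contains this monomial, and it does so once. So $\nu=0$, and $H^3(Z^\bullet)=0$.

Now let $r>s$, so that $\ell=p^s$. The group $\cE$ depends only on $\ell$, $r$ and $F$, so by Lemma \ref{construct} we may assume $N=1$. Let $B^\sigma$ be a twist. By Lemma \ref{dual}, the duals of $B$ and $B^\sigma$ have the same data after rescaling, and the first case applies to them. They are therefore isomorphic by Lemma \ref{unique}, and so $B\cong B^\sigma$. Since $\gamma\ne0$, an isomorphism fixes $x$ modulo $B_0$. By Lemma \ref{unique} and Proposition \ref{twist}(2), the class of $\sigma$ is trivial.
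\end{proof}

\begin{defi}[numerical type]
Let $D=(q,m,r,\beta,\gamma,\lambda)$ be a tuple, where $(\beta,\gamma)$ is admissible, $\lambda\in k^{\cN}$, and $\lambda=0$ if $\gamma\ne0$. We put $B_D=B(\beta,\gamma)^{\sigma_\lambda}$, where $\sigma_0=1$. The group $k^*$ acts on these tuples by
\[\theta\cdot(\beta,\gamma,(\lambda_d))=\bigl(\theta\beta,\ \theta\gamma,\ (\theta^{\,p^{s-1}(1+p^d)}\lambda_d)\bigr),\]
leaving $q,m,r$ fixed.
\end{defi}

\begin{theo}\label{main}
The Hopf algebras of numerical type with $r\geq1$ are, up to isomorphism, the $B_D$. We have $B_D\cong B_{D'}$ if and only if $D'=\theta\cdot D$ for some $\theta\in k^*$.
\end{theo}
\begin{proof}
We first show that the pair $(\beta,\gamma)$ of any $B$ is admissible. Condition (1) is our convention, and (2) is Lemma \ref{law}(1). Let $\beta(\beta+\gamma)\ne0$. Then $\ell=2$ by Lemma \ref{gamma}. If $\gamma\ne0$, then $p=2$ by (2). Suppose that also $r\ge2$. By Lemma \ref{dual}, the dual $A$ has $\ell_A>2$ and $\beta_A\ne0$, so $\beta_A=-\gamma_A$. By Lemmas \ref{unique} and \ref{multiplicative}, $A$ is then determined by $q$ and $r$. The same argument applies to $B(1,1)$, so $B\cong B(1,1)$. This gives $\beta+\gamma=0$, a contradiction.

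By Lemmas \ref{unique} and \ref{construct}, $B$ is a twist of $B(\beta,\gamma)$. If $p\mid\ell$, then $\Gamma$ is unipotent exactly when $\gamma=0$, and if $p\nmid\ell$, then $\cN=\emptyset$. So Lemmas \ref{additive} and \ref{multiplicative} give $B\cong B_D$ for some $D$.

Let $\theta=\zeta^N$. The scaling by $\zeta$ of Lemma \ref{construct} rescales $y$ by $\theta$, and hence the coordinate $u$ of Lemma \ref{additive} by $\theta^{-1}$. It is therefore an isomorphism $B_{\theta\cdot D}\to B_D$. Conversely, isomorphic Hopf algebras have the same $q,m,r$. After composing with a scaling, an isomorphism $B_D\to B_{D'}$ fixes $x$ modulo the coradical. Then $(\beta,\gamma)=(\beta',\gamma')$. By Lemma \ref{unique} and Proposition \ref{twist}(2), the cochains $\sigma_\lambda$ and $\sigma_{\lambda'}$ have the same class. So $\lambda=\lambda'$ by Lemma \ref{additive}.
\end{proof}

Proposition \ref{reduction} and Theorems \ref{geometric} and \ref{main} together classify $H$ for $r\ge1$. The last paragraph of the proof also describes the group in which $\Psi$ takes its values.

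\begin{cor}\label{aut}
We have
\[\Aut(B_D)\cong\bigl(\{f\in1+uO\mid\partial f\in Z^2\}/Z^1\bigr)\rtimes\{\zeta\in k^*\mid\zeta^N\cdot D=D\},\]
where $f$ acts as $\kappa_f$ and $\zeta$ acts by scaling. The first factor is an abelian $p$-group. \qed
\end{cor}

\begin{cor}[semi-simple coradical]
Suppose that $p\nmid|G|$, $q\ne1$ and $r\ge1$. Then $H$ is determined by $G$, $a$, $r$, a linear character $\chi$ of $G$ with $\chi(a)=q$, and one of the following alternatives, all of which occur:
\begin{enumerate}
\item $(\beta,\gamma)=(0,0)$;
\item $(\beta,\gamma)=(0,1)$, $a^N=1$ and $\chi^N=1$;
\item $(\beta,\gamma)=(1,0)$, $a^N$ has order two and $\chi^N=1$.
\end{enumerate}
\end{cor}
\begin{proof}
Here $s=0$, so $\cN=\emptyset$, and these are the admissible pairs up to scaling. Since $H^1(G,-)$ vanishes on abelian $p$-groups, Corollary \ref{aut} shows that $\Psi$ is conjugate to an action by scalings $\chi(g)$, with $\chi(g)^N\cdot D=D$. In all three cases $a$ commutes with the $X_n$, so conjugation by $a$ is the scaling by $q$. Now apply Proposition \ref{reduction}.
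\end{proof}

\begin{exa}
Let $G=\langle a\rangle$ have order $p$, so that $\dim H=p^{r+1}$. There is exactly one Hopf algebra with $\gamma\ne0$. It extends the third type of \cite{Sch} by the binomial coefficients $\binom xn$ with $n<p^r$. The others correspond to the vectors $(\lambda_1,\dots,\lambda_{r-1})$ modulo $\lambda_d\mapsto\theta^{1+p^d}\lambda_d$. So there are two isomorphism classes for $r=1$ and three for $r=2$, and for $r\ge3$ there is a family with $r-2$ parameters.
\end{exa}

\end{document}
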